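\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\diag}{diag}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\bG}{\boldsymbol G}
\newcommand{\bH}{\boldsymbol H}
\newcommand{\ba}{\boldsymbol a}
\newcommand{\cV}{\mathcal V}
\newcommand{\Lcl}{L^{\mathrm{cl}}}
\newtheorem{theorem}{Theorem}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}
\title[Lieb-Thirring inequalities]{Sharp Lieb-Thirring Inequalities
by Completing Two Squares}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An elementary identity for orthonormal functions on the line gives a short
proof of the theorem of Laptev and Weidl: for $\gamma\ge 3/2$ and $d\ge1$
the Lieb-Thirring inequality holds with the classical constant
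$\Lcl_{\gamma,d}$, also for operator-valued potentials. Neither scattering
theory nor the commutation method is used.
\end{abstract}
\maketitle

\setcounter{section}{-1}
\section{Introduction}

This note concerns the negative spectrum of the Schr\"odinger operator
$-\Delta+V$ in $L^2(\R^d)$ with a real potential $V$. The inequalities of
Lieb and Thirring \cite{LT} estimate its Riesz means\footnote{We write
$\lambda_-=\max\{-\lambda,0\}$ and apply this function to self-adjoint
operators by the spectral theorem.}
\begin{equation}\label{LT}
\tr(-\Delta+V)_-^\gamma\le L_{\gamma,d}\int_{\R^d}V_-^{\gamma+\frac d2}\,dx\,.
\end{equation}
The best constant $L_{\gamma,d}$ is finite for $\gamma\ge1/2$ if $d=1$, for
$\gamma>0$ if $d=2$ and for $\gamma\ge0$ if $d\ge3$. By Weyl's asymptotics
for strong coupling it is never smaller than the classical constant
\begin{equation}\label{Lcl}
\Lcl_{\gamma,d}
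=\frac{\Gamma(\gamma+1)}{(4\pi)^{d/2}\,\Gamma(\gamma+\frac d2+1)}\,.
\end{equation}
These facts and their history can be found in \cite{FLW}.

In one dimension Lieb and Thirring obtained $L_{3/2,1}=\Lcl_{3/2,1}=3/16$
from the trace formulae of \cite{BF,ZF}, and Aizenman and Lieb \cite{AL}
deduced $L_{\gamma,1}=\Lcl_{\gamma,1}$ for all larger $\gamma$. The constant
$L_{1/2,1}$ was found by Hundertmark, Lieb and Thomas \cite{HLT}. Recently
Read and Schulz \cite{RS} determined $L_{1,1}$, and the preprints
\cite{O1,O2} treat the whole interval $1/2<\gamma<3/2$.

Laptev and Weidl \cite{LW} proved that $L_{\gamma,d}=\Lcl_{\gamma,d}$ for
$\gamma\ge3/2$ in every dimension. Their theorem allows $V(x)$ to be a
non-positive operator in a separable Hilbert space $\bG$, and it reads
\begin{equation}\label{LW}
\tr\bigl(-\Delta\otimes\boldsymbol 1_{\bG}+V\bigr)_-^\gamma
\le\Lcl_{\gamma,d}\int_{\R^d}\tr V_-^{\gamma+\frac d2}\,dx\,,
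\qquad\gamma\ge3/2\,,\quad d\ge1\,.
\end{equation}
The difficulty lies in the case $d=1$, $\gamma=3/2$. In \cite{LW} this case
comes from a trace formula, for which the scattering theory of matrix
potentials has to be developed. Benguria and Loss \cite{BL1} gave a shorter
proof, in which the eigenvalues are removed successively by commutation.
It requires an invertible matrix solution of the Schr\"odinger equation,
the asymptotics of the associated Riccati equation, and a new cut-off of
the potential after each step. Both arguments treat smooth, compactly
supported potentials with values in finite matrices, and the general case
is reached by approximation. Stubbe's proof by sum rules \cite{St} covers
$\gamma\ge2$. The matrix inequality can also be recovered from the much
harder theorem of \cite{O2} by letting $\gamma\uparrow3/2$.

Our aim is to replace these arguments by a single computation. Let
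$u_1,\dots,u_N$ be orthonormal eigenfunctions on the line with eigenvalues
$-\varkappa_j^2$, $\varkappa_j>0$. Let $\Phi(x):\C^N\to\bG$ have the columns
$\sqrt{\varkappa_j}\,u_j(x)$, and put
$S(x)=\int\sgn(x-y)\,\Phi^*(y)\Phi(y)\,dy$. We shall see that
\begin{equation}\label{deficit}
\frac3{16}\int\tr V^2\,dx-\sum_{j=1}^N\varkappa_j^3
=\int\Bigl(\frac32\,\|\Phi'+\Phi S\|_2^2
+\frac3{16}\,\|V+4\Phi\Phi^*\|_2^2\Bigr)\,dx\,,
\end{equation}
where $\|\cdot\|_2$ is the Hilbert-Schmidt norm. To verify this, one expands
the two squares and recognises a derivative. All eigenvalues are handled at
once, and no differential equation is solved. The potential need not be
smooth or compactly supported, and $\bG$ may have infinite dimension.

To our knowledge \eqref{deficit} is new, but its ingredients have
predecessors. The closest is the work of Read and Schulz \cite{RS} on
$\gamma=1$. Extending an argument for one function from \cite{BL2}, they
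use the cumulative mass matrix of an orthonormal system and complete a
square up to a total derivative. Our $S$ is a weighted and centred version
of their matrix. (For $\gamma=3/2$ they rely on \cite{LW}.) Matrix paths
joining the endpoints $\pm\diag(\varkappa_j)$ are central to \cite{O1,O2},
where they are produced by a continuation argument; the path $S$ has these
endpoints and is explicit. The trace of a cube occurs as a boundary term
already in \cite{BL1}. The second square is suggested by the formula
$V=-4\sum\varkappa_ju_j^2$ for scalar reflectionless potentials
\cite{GGKM}. Finally, it is a standard device to pass from \eqref{LT} to
inequalities for weighted or vector-valued orthonormal systems, see
\cite{DLL,FGL}.

Section 1 contains the identity, and section 2 the resulting estimates on
the line. In section 3 we prove \eqref{LW} and its magnetic version. The
passage to larger $\gamma$ is that of \cite{AL}, and the induction in $d$ is
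that of \cite{LW}. We carry out both in full for finite orthonormal
systems. In this form the induction involves only fibre operators of finite
rank, and the discreteness of the negative spectrum comes out as a
consequence.

\section{An identity for orthonormal systems}

\subsection{Potentials and quadratic forms}
All Hilbert spaces are complex and separable, with scalar products linear
in the second argument. For $p>\max\{1,d/2\}$ let $\cV_p(\R^d,\bG)$ be the
class of weakly measurable families of bounded self-adjoint operators
$V(x)\le0$ in $\bG$ such that $\int_{\R^d}\tr V_-^p\,dx<\infty$. For $V$ in
this class put
\begin{equation*}
q_V[u]=\int_{\R^d}\bigl(\|\nabla u\|^2+\langle u,Vu\rangle\bigr)\,dx\,,
\qquad u\in H^1(\R^d,\bG)\,.
\end{equation*}
We have $\|V(\cdot)\|\in L^p(\R^d)$ and
$\bigl|\nabla\|u\|\bigr|\le\|\nabla u\|$ pointwise. Hence, by the scalar
inequalities of H\"older and Sobolev, the second term is form bounded by
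the first with relative bound zero. Thus $q_V$ is closed and bounded from
below, and it defines the operator $-\Delta\otimes\boldsymbol 1_{\bG}+V$.

By an \emph{orthonormal system} we mean a finite family
$u_1,\dots,u_N\in H^1(\R^d,\bG)$ which is orthonormal in $L^2(\R^d,\bG)$.

\subsection{The matrix function $S(x)$}
Let $d=1$. Fix an orthonormal system $u_1,\dots,u_N$ and arbitrary numbers
$\varkappa_1,\dots,\varkappa_N\ge0$, and put
$K=\diag(\varkappa_1,\dots,\varkappa_N)$. Define $\Phi(x):\C^N\to\bG$ and
the Hermitian $N\times N$ matrix $R(x)$ by
\begin{equation*}
\Phi(x)c=\sum_{j=1}^Nc_j\sqrt{\varkappa_j}\,u_j(x)\,,
\qquad R(x)=\Phi^*(x)\Phi(x)\,.
\end{equation*}
The entries $\sqrt{\varkappa_i\varkappa_j}\,\langle u_i(x),u_j(x)\rangle$ of
$R$ are integrable together with their derivatives. Therefore $R$ is
absolutely continuous and bounded, and $R(\pm\infty)=0$. Orthonormality
gives $\int_\R R\,dx=K$. Consequently the bounded Hermitian matrix function
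\begin{equation*}
S(x)=\int_{-\infty}^xR(y)\,dy-\int_x^{\infty}R(y)\,dy
\end{equation*}
satisfies
\begin{equation}\label{S}
S'=2R\,,\qquad S(\pm\infty)=\pm K\,.
\end{equation}

\subsection{Completing two squares}
Let $V\in\cV_2(\R,\bG)$. With $\|A\|_2^2=\tr A^*A$, cyclicity of the trace
gives, for almost every $x$,
\begin{align}
\|\Phi'+\Phi S\|_2^2&=\|\Phi'\|_2^2+\tr(R'S)+\tr(RS^2)\,,\label{sq1}\\
\tfrac18\|V+4\Phi\Phi^*\|_2^2
&=\tfrac18\tr V^2+\tr(\Phi^*V\Phi)+2\tr R^2\,.\label{sq2}
\end{align}
Every term here is integrable. By \eqref{S} the three terms containing $R$
add up to a derivative,
\begin{equation*}
\tr\bigl(R'S+2R^2+RS^2\bigr)=\frac d{dx}\tr\Bigl(RS+\frac16S^3\Bigr)\,,
\end{equation*}
whose integral over $\R$ is $\frac13\tr K^3$. The integral of
$\|\Phi'\|_2^2+\tr(\Phi^*V\Phi)$ is $\sum_j\varkappa_j\,q_V[u_j]$. Adding
\eqref{sq1} and \eqref{sq2} and integrating, we arrive at
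\begin{multline}\label{id}
\int_\R\Bigl(\|\Phi'+\Phi S\|_2^2
+\frac18\|V+4\Phi\Phi^*\|_2^2\Bigr)\,dx\\
=\frac18\int_\R\tr V^2\,dx
+\sum_{j=1}^N\Bigl(\varkappa_j\,q_V[u_j]+\frac13\varkappa_j^3\Bigr)\,.
\end{multline}
If $q_V[u_j]=-\varkappa_j^2$ for all $j$, this is \eqref{deficit}.

\begin{remark}
Take $\bG=\C$, $N=1$, $\varkappa_1=1$, $u_1=(\sqrt2\cosh x)^{-1}$ and
$V=-2(\cosh x)^{-2}$. Then $q_V[u_1]=-1$, $S=\tanh x$, and both squares
vanish. So equality is attained in Theorem~\ref{t1} below.
\end{remark}

\section{Sharp Lieb-Thirring inequalities on the line}

\subsection{The estimate of order $3/2$}
Since the left side of \eqref{id} is non-negative, we only have to choose
the weights.

\begin{theorem}\label{t1}
If $V\in\cV_2(\R,\bG)$, then every orthonormal system satisfies
\begin{equation*}
\sum_{j=1}^N\bigl(q_V[u_j]\bigr)_-^{3/2}\le\frac3{16}\int_\R\tr V^2\,dx\,.
\end{equation*}
\end{theorem}

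\begin{proof}
Put $\varkappa_j=(q_V[u_j])_-^{1/2}$. Then
$\varkappa_j\,q_V[u_j]=-\varkappa_j^3$, and \eqref{id} gives
$\frac23\sum_j\varkappa_j^3\le\frac18\int_\R\tr V^2\,dx$.
\end{proof}

\subsection{Riesz means of higher order}
Here we follow Aizenman and Lieb \cite{AL}. Let $\gamma>3/2$,
$V\in\cV_{\gamma+1/2}(\R,\bG)$ and $s>0$. The potential $V_s=-(V+s)_-$
belongs to $\cV_2(\R,\bG)$, because
$\tr V_s^2\le s^{3/2-\gamma}\tr V_-^{\gamma+1/2}$. From $V_s\le V+s$ we get
$q_{V_s}[u_j]\le q_V[u_j]+s$, so that Theorem~\ref{t1} yields
\begin{equation*}
\sum_{j=1}^N\bigl(q_V[u_j]+s\bigr)_-^{3/2}
\le\frac3{16}\int_\R\tr(V+s)_-^2\,dx\,.
\end{equation*}
Multiply by $s^{\gamma-5/2}$ and integrate over $s>0$. By Tonelli's theorem
both sides are evaluated by Euler's Beta integral
\begin{equation*}
\int_0^\infty s^{\gamma-\frac52}(\lambda+s)_-^\alpha\,ds
=B\bigl(\gamma-\tfrac32,\alpha+1\bigr)\,\lambda_-^{\gamma+\alpha-\frac32}\,,
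\end{equation*}
with $\alpha=3/2$ on the left, and with $\alpha=2$ for each eigenvalue of
$V(x)$ on the right. The resulting constant is
\begin{equation*}
\frac3{16}\cdot\frac{B(\gamma-\frac32,3)}{B(\gamma-\frac32,\frac52)}
=\frac{\Gamma(\gamma+1)}{2\sqrt\pi\,\Gamma(\gamma+\frac32)}
=\Lcl_{\gamma,1}\,.
\end{equation*}
Together with Theorem~\ref{t1} this proves

\begin{theorem}\label{t2}
If $\gamma\ge3/2$ and $V\in\cV_{\gamma+1/2}(\R,\bG)$, then every orthonormal
system satisfies
\begin{equation*}
\sum_{j=1}^N\bigl(q_V[u_j]\bigr)_-^\gamma
\le\Lcl_{\gamma,1}\int_\R\tr V_-^{\gamma+\frac12}\,dx\,.
\end{equation*}
\end{theorem}

\section{Sharp Lieb-Thirring inequalities in all dimensions}

\subsection{Estimates for Schr\"odinger operators}
We can now prove the main theorem of \cite{LW}.

\begin{theorem}[Laptev and Weidl]\label{t3}
Let $d\ge1$, $\gamma\ge3/2$ and $V\in\cV_{\gamma+d/2}(\R^d,\bG)$. Then the
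negative spectrum of $-\Delta\otimes\boldsymbol 1_{\bG}+V$ is discrete, and
\begin{equation}\label{main}
\tr\bigl(-\Delta\otimes\boldsymbol 1_{\bG}+V\bigr)_-^\gamma
\le\Lcl_{\gamma,d}\int_{\R^d}\tr V_-^{\gamma+\frac d2}\,dx\,.
\end{equation}
\end{theorem}

\begin{proof}
It is enough to show that every orthonormal system satisfies
\begin{equation}\label{ons}
\sum_{j=1}^N\bigl(q_V[u_j]\bigr)_-^\gamma
\le\Lcl_{\gamma,d}\int_{\R^d}\tr V_-^{\gamma+\frac d2}\,dx\,.
\end{equation}
Indeed, for $\varepsilon>0$ the spectral subspace belonging to
$(-\infty,-\varepsilon]$ lies in the form domain, and $N$ orthonormal vectors
in it make the left side of \eqref{ons} at least $N\varepsilon^\gamma$. So
this subspace has finite dimension, and the negative spectrum is discrete.
Applying \eqref{ons} to arbitrary finite systems of eigenfunctions gives
\eqref{main}.

We prove \eqref{ons} by induction on $d$, for all $\gamma\ge3/2$ at once.
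The case $d=1$ is Theorem~\ref{t2}. For $d\ge2$ write
$x=(y,t)\in\R^{d-1}\times\R$ and put
\begin{equation*}
\bH=L^2(\R^{d-1},\bG)\,,\qquad u_j(t)=u_j(\cdot,t)\,,
\qquad q^t=q_{V(\cdot,t)}\,.
\end{equation*}
By Fubini's theorem the functions $t\mapsto u_j(t)$ form an orthonormal
system on the line with values in $\bH$, and for almost every $t$ we have
$u_j(t)\in H^1(\R^{d-1},\bG)$ and
$V(\cdot,t)\in\cV_{\gamma+d/2}(\R^{d-1},\bG)$. For these $t$ let $E(t)$ be
the span of $u_1(t),\dots,u_N(t)$. Let $W(t)$ be the self-adjoint operator
of finite rank in $\bH$ which vanishes on $E(t)^\perp$ and satisfies
\begin{equation*}
\langle f,W(t)f\rangle_{\bH}=q^t[f]\,,\qquad f\in E(t)\,.
\end{equation*}
This family is measurable. Namely, the Gram-Schmidt process, with $0$
recorded for each dependent vector, produces combinations
$e_1(t),\dots,e_N(t)$ of the $u_j(t)$ with measurable coefficients. In terms
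of the sesquilinear form we have
$W(t)=\sum_{k,l}q^t[e_k,e_l]\,\langle e_l,\cdot\rangle_{\bH}\,e_k$, and the
functions $q^t[u_i(t),u_j(t)]$ are measurable by Fubini's theorem.

Apply the induction hypothesis, with exponent $\gamma+\frac12$, to an
orthonormal basis of $E(t)$ consisting of eigenvectors of $W(t)$. This gives
\begin{equation}\label{fibre}
\tr W_-^{\gamma+\frac12}(t)\le\Lcl_{\gamma+\frac12,d-1}
\int_{\R^{d-1}}\tr V_-^{\gamma+\frac d2}(y,t)\,dy\,,
\end{equation}
and in particular $-W_-\in\cV_{\gamma+1/2}(\R,\bH)$. Since
$u_j(t)\in E(t)$, we also have
\begin{equation}\label{split}
q_V[u_j]=\int_\R\bigl(\|u_j'(t)\|_{\bH}^2
+\langle u_j(t),W(t)u_j(t)\rangle_{\bH}\bigr)\,dt\ge q_{-W_-}[u_j]\,.
\end{equation}
Theorem~\ref{t2} in the space $\bH$, followed by \eqref{fibre}, now shows
that
\begin{align*}
\sum_{j=1}^N\bigl(q_V[u_j]\bigr)_-^\gamma
&\le\Lcl_{\gamma,1}\int_\R\tr W_-^{\gamma+\frac12}(t)\,dt\\
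&\le\Lcl_{\gamma,1}\,\Lcl_{\gamma+\frac12,d-1}
\int_{\R^d}\tr V_-^{\gamma+\frac d2}\,dx\,.
\end{align*}
By \eqref{Lcl} the product of the two constants equals $\Lcl_{\gamma,d}$.
\end{proof}

Potentials of variable sign are covered by the variational principle, since
$V\ge-V_-$. Taking $\bG=\C$ and recalling the lower bound from Weyl's
asymptotics, we conclude that $L_{\gamma,d}=\Lcl_{\gamma,d}$ whenever
$\gamma\ge3/2$.

\subsection{Estimates for magnetic operators}
The gauge argument of \cite{LW}, which is credited there to B.~Helffer, fits
into the same scheme. For $\ba\in L^2_{\mathrm{loc}}(\R^d,\R^d)$ and
$V\in\cV_{\gamma+d/2}(\R^d,\bG)$ put
\begin{equation*}
q_{\ba,V}[u]=\int_{\R^d}\bigl(\|(i\nabla+\ba)u\|^2
+\langle u,Vu\rangle\bigr)\,dx\,,\qquad u\in C_0^\infty(\R^d,\bG)\,.
\end{equation*}
The operators $i\partial_k+a_k$ are symmetric, so the first term is a
closable form. The diamagnetic inequality
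$\bigl|\nabla\|u\|\bigr|\le\|(i\nabla+\ba)u\|$ shows, as in subsection 1.1,
that the second term has relative bound zero. The closure of $q_{\ba,V}$
therefore defines a semibounded self-adjoint operator.

\begin{theorem}[Laptev and Weidl]\label{t4}
For every $\ba\in L^2_{\mathrm{loc}}(\R^d,\R^d)$, Theorem~\ref{t3} remains
true with $(i\nabla+\ba)^2$ in place of $-\Delta$.
\end{theorem}

\begin{proof}
Again it suffices to prove \eqref{ons}, now for $q_{\ba,V}$. We may assume
$u_j\in C_0^\infty(\R^d,\bG)$: a finite orthonormal family in the form domain
can be approximated in the form norm by such functions, and
orthonormalising the approximants preserves the convergence. Put
\begin{equation*}
\phi(y,t)=\int_0^ta_d(y,s)\,ds\,,\qquad v_j=e^{-i\phi}u_j\,.
\end{equation*}
Then $i\partial_tv_j=e^{-i\phi}(i\partial_t+a_d)u_j$ is square integrable, so
the $v_j$ form an orthonormal system on the line with values in $\bH$. For
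$d=1$ the variable $y$ is absent, $\bH=\bG$ and $q_{\ba,V}[u_j]=q_V[v_j]$,
so Theorem~\ref{t2} applies.

For $d\ge2$ let $q^t$ be the magnetic form on $\R^{d-1}$ with the potentials
$V(\cdot,t)$ and $(a_1,\dots,a_{d-1})(\cdot,t)$. The latter is locally square
integrable for almost every $t$. Define $E(t)\subset C_0^\infty(\R^{d-1},\bG)$
and $W(t)$ from the $u_j$ as before. The induction hypothesis gives
\eqref{fibre} for $W(t)$, and hence for the unitarily equivalent operator
$\widetilde W(t)=e^{-i\phi(\cdot,t)}W(t)e^{i\phi(\cdot,t)}$. In place of
\eqref{split} we have
\begin{equation*}
q_{\ba,V}[u_j]=\int_\R\bigl(\|v_j'(t)\|_{\bH}^2
+\langle v_j(t),\widetilde W(t)v_j(t)\rangle_{\bH}\bigr)\,dt
\ge q_{-\widetilde W_-}[v_j]\,,
\end{equation*}
and Theorem~\ref{t2}, applied to the $v_j$, completes the induction.
\end{proof}

\end{document}
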